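\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{Lem}{Lemma}
\newtheorem{Theo}{Theorem}
\newcommand{\C}{\mathcal{C}}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\CL}{\mathcal{CL}}
\newcommand{\NF}{\mathcal{NF}}
\newcommand{\TD}{\mathcal{TD}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bW}{\mathbf{W}}

\title{Tightness of the Cut-Set and Cover-Leung Bounds for Multiple Access Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every binary-input discrete memoryless multiple access channel with noiseless feedback (MAC-FB), whether the cut-set bound and the Cover-Leung region equal the capacity region. The cut-set bound is tight only if it already equals the capacity region without feedback. In all other cases, the Cover-Leung region is tight if and only if, for every output $y$, the matrix $[W(y|x_1,x_2)]$ splits into rank-one blocks. The same classification holds for Shannon's two bounds for the single-output two-way channel. For arbitrary input alphabets and a large enough output alphabet, we show that for almost every channel neither bound is tight, unless that bound is the time-division triangle. We also give a coding scheme that achieves the dependence balance bound of Tandon and Ulukus for weakly dependent inputs. It determines the leading term of the capacity boundary near a corner point. For the binary additive noisy MAC-FB, the largest $R_2$ at $R_1=\frac12-\epsilon$ is $r+\kappa\sqrt{\epsilon}+o(\sqrt{\epsilon})$, with $r\approx0.311$ and $\kappa\approx0.586$. Finally, we find the entire capacity region of a quaternary-input MAC-FB for which the Cover-Leung region is strictly suboptimal.
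\end{abstract}

\section{Introduction}
Feedback can enlarge the capacity region of a memoryless MAC because it lets users with independent messages send dependent inputs. Gaarder and Wolf \cite{GW} gave the first example. Two single-letter bounds have framed the problem since then. The Cover-Leung region \cite{CL} uses inputs that are independent given a variable known to both users. The cut-set bound allows every joint input distribution.

Each bound is sometimes the answer. Willems \cite{W82} proved that the Cover-Leung region is optimal when one input is determined by the other input and the output, and Hekstra and Willems \cite{HW} enlarged this class. Kosut, Effros and Langberg \cite{KEL} studied its extension by output erasures. Ozarow \cite{Oz} proved that the cut-set bound is optimal for the two-user Gaussian channel.

Each bound can also fail. Kramer \cite{Kr}, Bross and Lapidoth \cite{BL}, and Venkataramanan and Pradhan \cite{VP} found achievable regions that exceed the Cover-Leung region on particular channels. Tandon and Ulukus \cite{TU} evaluated the dependence balance bound of \cite{HW} for the binary additive noisy MAC $Y=X_1+X_2+N$, and showed that it improves on the cut-set bound.

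The two-way channel has a parallel history. Shannon \cite{Sh} gave an inner bound with independent inputs and an outer bound with arbitrary inputs. Dueck \cite{Du} and Schalkwijk \cite{Sc} exceeded the inner bound on examples, and Zhang, Berger and Schalkwijk \cite{ZBS} improved the outer bound. Sufficient conditions for the two bounds to coincide are developed in \cite{Weng}.

To our knowledge, it has not been determined whether these examples are the exception or the rule. Nor has the dependence balance bound of \cite{TU} been matched by a coding scheme beyond the Cover-Leung region. We address both questions.

We first classify all binary-input channels, for the MAC-FB and for the single-output two-way channel (Theorem \ref{thm:binary}). Exactly one of three things happens. Either the cut-set region is achievable without feedback; or the channel has a simple block structure and the Cover-Leung region alone is tight; or the capacity region lies strictly between the two bounds. For larger input alphabets and sufficiently many outputs, we show that the last case holds for almost every channel whose Cover-Leung region exceeds time division (Theorem \ref{thm:generic}).

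We then show that, under a rank condition, the bound of \cite{TU} is achievable when the inputs are weakly dependent and its entropy constraint has slack (Theorem \ref{thm:weak}). This gives the exact square-root term of the capacity boundary near a corner point (Theorem \ref{thm:corner}). For the binary additive noisy MAC-FB the coefficient is $0.586$, as in the bound of \cite{TU}, while the Cover-Leung region gives $0.455$ and the cut-set bound gives $0.660$. Lastly, we give a quaternary-input channel that behaves like Ozarow's: its capacity region is the cut-set region, and it exceeds the Cover-Leung region (Theorem \ref{thm:example}).

Our converses use the adaptive parallel channels of \cite{HW}, with the choices $Z=X_1$ and $Z=X_2$ of \cite{TU}; see also \cite{ZBS}. Our codes use code trees \cite{Sh,Kr} and, like those of \cite{Du,Oz,VP}, reuse the dependence left by earlier outputs. Noorzad, Effros and Langberg \cite{NEL} observed that weak dependence can give a first-order gain at a smaller-order cost, when a helper with access to both messages supplies it. The new ingredients here are two ways for the users to create such dependence themselves, from the feedback alone (Sections \ref{sec:nec} and \ref{sec:weak}).

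\section{System Model}
A channel consists of finite alphabets $\mathcal X_1,\mathcal X_2,\mathcal Y$ and transition probabilities $W(y|x)$, where $x=(x_1,x_2)$. The users have independent uniform messages $M_1,M_2$. At time $i$, user $k$ sends $X_{ki}=f_{ki}(M_k,Y^{i-1})$. In the MAC-FB, a receiver decodes both messages from $Y^n$. In the single-output two-way channel (TWC), each user decodes the other's message from its own message and $Y^n$. In either model, $\C$ is the closure of the set of rate pairs achievable with vanishing average error probability. Statements that name no model apply to both.

Logarithms are to the base $2$, and $h$ is the binary entropy function. We write $W_x$ for the distribution $W(\cdot|x)$. We write $\bW_y$ for the matrix $[W(y|x_1,x_2)]$, with rows indexed by $x_1$ and columns by $x_2$. Input distributions $p$ are viewed as matrices in the same way. Let
\begin{align}
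I_0(p)=I(X_1,X_2;Y),\quad I_1(p)=I(X_1;Y|X_2),\quad I_2(p)=I(X_2;Y|X_1).
\end{align}
These functions are concave in $p$. The single-user capacity $C_k=\max_pI_k(p)$ is attained with the other input fixed. The time-division region $\TD$ is the triangle with vertices $(0,0)$, $(C_1,0)$ and $(0,C_2)$.

A nonnegative matrix is \emph{split} if, after deleting its zero rows and columns and permuting the rest, it is block diagonal with blocks of rank one. The channel is split if every $\bW_y$ is split. For binary inputs, this means that every $\bW_y$ of rank two is diagonal or antidiagonal. The same structure appears in Kilian's criterion for oblivious transfer \cite{Ki}.

\section{The Cut-Set and Cover-Leung Bounds}
For a triple $a=(a_0,a_1,a_2)$, let
\begin{align}
\PP(a)=\{R\ge0:\ R_1\le a_1,\ R_2\le a_2,\ R_1+R_2\le a_0\},
\end{align}
where the sum constraint is omitted for the TWC. Write $I(p)=(I_0(p),I_1(p),I_2(p))$. The cut-set region $\CS$ is the union of $\PP(I(p))$ over all $p$. The no-feedback region $\NF$ is the convex hull of the union over product distributions. The Cover-Leung region $\CL$ is the union of $\PP(a)$ over the triples
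\begin{align}
a=\big(I(X_1,X_2;Y),\ I(X_1;Y|X_2,T),\ I(X_2;Y|X_1,T)\big)\label{cl}
\end{align}
where $(T,X_1,X_2)$ has a law $P(t,x)=P(t)p^t(x)$ with $p^t=p_1^t\times p_2^t$. By Carath\'eodory's theorem, $|\mathcal X_1||\mathcal X_2|+2$ values of $T$ suffice. For the TWC, $\CS$ is Shannon's outer bound and $\CL=\NF$ is his inner bound. All these regions are compact and convex, and by \cite{CL,Sh} and the cut-set theorem,
\begin{align}
\TD\subseteq\NF\subseteq\CL\subseteq\C\subseteq\CS.
\end{align}
Call a value $t$ \emph{active} if neither $p_1^t$ nor $p_2^t$ is a point mass. If no value is active, then $\PP(a)\subseteq\TD$ in (\ref{cl}).

We compare regions through their support functions $\mathcal R(\mu)=\max_{R\in\mathcal R}\mu\cdot R$, where $\mu_1,\mu_2>0$. For the MAC-FB let
\begin{align}
\Lambda(\mu)=\{(c_0,c_1,c_2)\ge0:\ c_0+c_1=\mu_1,\ c_0+c_2=\mu_2\},
\end{align}
and for the TWC let $\Lambda(\mu)=\{(0,\mu_1,\mu_2)\}$. All our triples satisfy $a_0\ge\max(a_1,a_2)$, and therefore
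\begin{align}
\max_{R\in\PP(a)}\mu\cdot R=\min_{c\in\Lambda(\mu)}c\cdot a.\label{lp}
\end{align}

We need two lemmas, for which we claim no novelty. A \emph{strategy} of length $n$ consists of a finite random variable $V$ and kernels $p(x_{ki}|v,x_k^{i-1},y^{i-1})$, which the users apply with independent private randomness. Its triple is given by
\begin{align}
a_0=\frac1n\sum_{i=1}^nI(X_{1i},X_{2i};Y_i|Y^{i-1}),\qquad
a_1=\frac1n\sum_{i=1}^nI(X_{1i};Y_i|V,X_2^i,Y^{i-1}),\label{triple}
\end{align}
and symmetrically for $a_2$. Let $\mathcal A$ be the closure of the set of these triples. It is compact. It is also convex, since independent strategies can be concatenated.

\begin{Lem}[cf.\ \cite{Sh,Kr}]\label{lem:trees}
$\PP(a)\subseteq\C$ for every $a\in\mathcal A$.
\end{Lem}
\begin{proof}
Given $V$, user $k$ can draw in advance a code tree $G_k$ that lists its input for every output history. The trees are independent given $V$. Apply the inner bound $\CL$ to the memoryless channel with inputs $G_1,G_2$ and output $Y^n$. The trees and $Y^{i-1}$ determine the $i$th inputs, so $H(Y^n|V,G_1,G_2)=\sum_iH(Y_i|X_{1i},X_{2i})$. The law of $G_1$ given $(V,G_2,Y^{i-1})$ depends on $G_2$ only through $X_2^{i-1}$, so $H(Y_i|V,G_2,Y^{i-1})=H(Y_i|V,X_2^i,Y^{i-1})$. Hence the triple (\ref{cl}) of this channel is $na$.
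\end{proof}

\begin{Lem}[cf.\ \cite{W82,HW}]\label{lem:split}
If the channel is split, then $\C=\CL$.
\end{Lem}
\begin{proof}
Let $B_i$ be the block of $\bW_{Y_i}$ that contains $(X_{1i},X_{2i})$. Each user can compute $B_i$. Since the blocks have rank one, the messages are independent given $T_i=(Y^{i-1},B^{i-1})$, and so are $X_{1i}$ and $X_{2i}$. By Fano's inequality,
\begin{align}
nR_1-o(n)\le I(M_1;Y^n|M_2)\le\sum_iI(X_{1i};Y_i|X_{2i},T_i).
\end{align}
The bound on $R_2$ is symmetric, and the sum constraint is the usual one. Take $T=(i,T_i)$ with $i$ uniform.
\end{proof}

\section{An Adaptive Parallel Channel Bound}
The next bound is an instance of the method of \cite{HW}. The parallel channel reveals $X_1$ when it has little entropy, and reveals $X_2$ otherwise. We give the proof because we need one input distribution to serve for all thresholds.

\begin{Lem}\label{lem:genie}
For every $R\in\C$ there is a distribution $p$ with $R\in\PP(I(p))$ and the following property. For every real $\theta$ there is a decomposition $p=\sum_tP(t)p^t$ into at most $|\mathcal X_1||\mathcal X_2|+2$ product distributions, and a partition of the indices into $\mathcal S_1$ and $\mathcal S_2$, such that $H(p_1^t)\le\theta$ on $\mathcal S_1$, $H(p_1^t)\ge\theta$ on $\mathcal S_2$, and
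\begin{align}
R_1&\le\sum_{t\in\mathcal S_1}P(t)H(p_1^t)+\sum_{t\in\mathcal S_2}P(t)I_1(p^t),\label{g1}\\
R_2&\le\sum_{t\in\mathcal S_1}P(t)I_2(p^t)+\sum_{t\in\mathcal S_2}P(t)H(p_2^t).\label{g2}
\end{align}
\end{Lem}
\begin{proof}
Take codes with rates tending to $R$ and vanishing error probability. Along a subsequence, their time-averaged input distributions converge to some $p$. The cut-set argument gives $R\in\PP(I(p))$.

Define recursively $T_i=(Y^{i-1},Z^{i-1})$. On the event $T_i=t$, let $Z_i=X_{1i}$ if $H(X_{1i}|T_i=t)\le\theta$, and let $Z_i=X_{2i}$ otherwise. Once one input is revealed, the factor $W(y_i|x_{1i},x_{2i})$ depends only on the other user's message. By induction, the messages are independent given $T_i$, and so are the $i$th inputs. Fano's inequality gives
\begin{align}
nR_1-o(n)\le I(M_1;Y^n,Z^n|M_2)\le\sum_iI(X_{1i};Y_i,Z_i|X_{2i},T_i).
\end{align}
With $T=(i,T_i)$, the right side is $n$ times the right side of (\ref{g1}). The same argument gives (\ref{g2}). Reduce the number of values of $T$ by Carath\'eodory's theorem, preserving the input distribution and both right sides. Then pass to a convergent subsequence.
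\end{proof}

For $\theta<0$, the lemma gives the dependence balance bound used in \cite{TU}:
\begin{align}
R_1\le I(X_1;Y|X_2,T),\qquad R_2\le H(X_2|T),\qquad R\in\PP(I(p)),\label{tu}
\end{align}
where $X_1$ and $X_2$ are independent given $T$. For large $\theta$ it gives the same bound with the users interchanged. We will also use the identity
\begin{align}
I_1(p)-I(X_1;Y|X_2,T)=I(T;Y|X_2).\label{leak}
\end{align}

\begin{Lem}\label{lem:tight}
Let $R\in\C$ satisfy $\mu\cdot R=\CS(\mu)$, where $\mu_1\ge\mu_2$. For the MAC-FB with $\mu_1=\mu_2$, assume also that $R_1+R_2<\max I_0$. Then the distribution $p$ of Lemma \ref{lem:genie} attains $\CS(\mu)$, and $R_1=I_1(p)$. For the TWC, also $R_2=I_2(p)$.
\end{Lem}
\begin{proof}
The point $R$ maximizes $\mu\cdot R$ over $\PP(I(p))$. This proves the claims, except for the MAC-FB with equal weights. In that case $R_1<I_1(p)$ would force $R_1+R_2=I_0(p)<I_1(p)+I_2(p)$. Moving $p$ slightly towards a maximizer of $I_0$ would then increase $\min(I_0,I_1+I_2)$, a contradiction.
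\end{proof}

\section{A Necessary Condition for Optimality of the Cover-Leung Region}\label{sec:nec}
Fix $c\in\Lambda(\mu)$ and a law $P(t,x)$, and let $a$ be given by (\ref{cl}). On the support of $P$, define
\begin{align}
\imath_t(x)=c_0D(W_x\|P_Y)+c_1D(W_x\|P_{Y|x_2,t})+c_2D(W_x\|P_{Y|x_1,t}).\label{grad}
\end{align}
Then $\E[\imath_T(X_1,X_2)]=c\cdot a$. The derivative of $c\cdot a$ along a zero-sum perturbation $\Delta$ of $P$ within its support is $\sum_{t,x}\Delta(t,x)\imath_t(x)$.

At a Cover-Leung optimum, this derivative vanishes in the directions that preserve conditional independence. The next lemma shows that feedback can exploit the remaining directions as well. Each user biases its input by a product of $d$ functions of past channel uses. The correlation between the two biases decays like $\sigma^d$. The rate lost because each user can predict the other's bias decays like $\sigma^{2d}$.

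\begin{Lem}\label{lem:nec}
Suppose $\C(\mu)=\CL(\mu)$, and let $P$ attain $\CL(\mu)$. Suppose that the restriction of the channel to the support of some $p^t$ with $P(t)>0$ is not split. Then there is a $c\in\Lambda(\mu)$ such that
\begin{align}
\imath_t(x)=\CL(\mu)\quad\text{whenever }P(t,x)>0.\label{const}
\end{align}
If moreover some $p^t$ with $P(t)>0$ has full support, then $\CL(\mu)=\CS(\mu)$.
\end{Lem}
\begin{proof}
By Lemma \ref{lem:trees}, (\ref{lp}) and the minimax theorem, there is a $c\in\Lambda(\mu)$ with
\begin{align}
c\cdot a\le\CL(\mu)\quad\text{for all }a\in\mathcal A.\label{saddle}
\end{align}
By (\ref{lp}), the triple of $P$ attains equality. Hence the derivative of $c\cdot a$ vanishes when we vary $P(t)$, $p_1^t$ or $p_2^t$. Fix $t$, and let $u(x_1)$ and $v(x_2)$ have mean zero under $p_1^t$ and $p_2^t$. To prove (\ref{const}), it remains to show that
\begin{align}
\Gamma=\E[u(X_1)v(X_2)\imath_t(X_1,X_2)\mid T=t]=0.
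\end{align}
Suppose not. Changing the sign of $u$ if necessary, we may assume $\Gamma>0$.

Let $U_k=(T,X_k,Y)$, and consider the conditional expectation operator from functions of $U_1$ to functions of $U_2$. Its singular functions with singular value $1$ are the functions of the connected component of $(U_1,U_2)$ in the support graph \cite{Wi}. If all other singular values were zero, $U_1$ and $U_2$ would be independent given the component, and every restricted channel would be split. So there are $\sigma\in(0,1)$ and functions $f(U_1)$, $g(U_2)$ with
\begin{align}
\E f^2=\E g^2=1,\qquad\E[f|U_2]=\sigma g,\qquad\E[g|U_1]=\sigma f.
\end{align}

We build a strategy of length $n=d+1$. Let $V=(T_1,\ldots,T_n,S)$, where the $T_i$ are independent copies of $T$ and $S$ is an independent uniform sign. At time $i$ the users draw their inputs from $p^{T_i}$, with one exception. If $T_n=t$, they draw their last inputs from
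\begin{align}
p_1^t(x_1)\big(1+\gamma SFu(x_1)\big)\quad\text{and}\quad p_2^t(x_2)\big(1+\gamma SGv(x_2)\big),
\end{align}
where $F=\prod_{i\le d}f(U_{1i})$ and $G=\prod_{i\le d}g(U_{2i})$. For fixed $d$ and small $\gamma$, these are distributions. Only the last terms of the sums in (\ref{triple}) depend on $\gamma$.

Let $\varphi_{x_2}(s)$ be $I(X_1;Y|X_2=x_2)$ under the input $p_1^t(1+su)$. It is smooth near zero, and
\begin{align}
\varphi_{x_2}'(0)=\sum_{x_1}p_1^t(x_1)u(x_1)D(W_x\|P_{Y|x_2,t}).
\end{align}
Since $\E[F|V,X_2^d,Y^d]=\sigma^dG$, the event $T_n=t$ contributes to the last term of $na_1$ the amount
\begin{align}
P(t)\,\E\sum_{x_2}p_2^t(x_2)\big(1+\gamma SGv(x_2)\big)\varphi_{x_2}(\gamma\sigma^dSG).
\end{align}
As $\E S=0$ and $\E G^2=1$, this exceeds its value at $\gamma=0$ by
\begin{align}
\gamma^2P(t)\sum_{x_2}p_2^t(x_2)\Big(\sigma^dv(x_2)\varphi'_{x_2}(0)+\tfrac12\sigma^{2d}\varphi''_{x_2}(0)\Big)+O(\gamma^3).
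\end{align}
The change in $na_2$ is symmetric. Given $Y^d$, the last inputs have the law
\begin{align}
\sum_{t'}P(t',x)+\gamma^2P(t,x)u(x_1)v(x_2)\E[FG|Y^d].
\end{align}
Since $\E[FG]=\sigma^d$, the change in $na_0$ is
\begin{align}
\gamma^2\sigma^d\sum_xP(t,x)u(x_1)v(x_2)D(W_x\|P_Y)+O(\gamma^4).
\end{align}
Adding the three changes with weights $c$, we obtain
\begin{align}
n\big(c\cdot a-\CL(\mu)\big)=\gamma^2P(t)\big(\sigma^d\Gamma+\sigma^{2d}K\big)+O(\gamma^3),
\end{align}
where $K$ does not depend on $d$. Choose $d$ so that $\Gamma+\sigma^dK>0$, and then choose $\gamma$ small. This contradicts (\ref{saddle}) and proves (\ref{const}).

Finally, suppose $p^t$ has full support. Mutual information is at most the average divergence to any fixed output distribution. Thus $c\cdot I(p)\le\sum_xp(x)\imath_t(x)=\CL(\mu)$ for every $p$, and (\ref{lp}) gives $\CS(\mu)\le\CL(\mu)$.
\end{proof}

\section{Classification of Binary-Input Channels}
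To apply Lemma \ref{lem:nec} we need an active value of $T$. The following lemma will supply one.

\begin{Lem}\label{lem:td}
If the inputs are binary and $C_1,C_2>0$, then some product distribution $p$ of full support satisfies $I_1(p)/C_1+I_2(p)/C_2>1$.
\end{Lem}
\begin{proof}
Consider a single-user binary-input channel with distinct output distributions $q_0,q_1$. Let $\phi(s)$ be its mutual information when the input $1$ has probability $s$. The function
\begin{align}
w(s)=-s\phi''(s)=\log e\sum_y\frac{(q_1(y)-q_0(y))^2}{q_1(y)+q_0(y)(1-s)/s}
\end{align}
is strictly increasing. Since $\phi(0)=\phi(1)=0$,
\begin{align}
\phi(s)=\int_0^1\big(\min(1,s/\rho)-s\big)w(\rho)\,d\rho.\label{green}
\end{align}
By monotone convergence, $\phi(1-\eta)/\eta\to L=\int_0^1w$ as $\eta\to0$, where $L$ may be infinite. The kernel in (\ref{green}) is nonincreasing in $\rho$ and has integral $-s\ln s\le1/e$. Chebyshev's integral inequality therefore gives $L\ge e\max\phi$.

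The $s$-derivative of the kernel is $\mathbf 1\{\rho>s\}/\rho-1$. At $s=1/e$ it has integral zero and changes sign once, from negative to positive. Hence $\phi'(1/e)>0$, and the maximizer of $\phi$ exceeds $1/e$, a fact due to Majani and Rumsey \cite{MR}.

Now label the inputs so that $C_1$ is attained with $x_2=1$ and $C_2$ with $x_1=1$. Let user 1 use its optimal probability $s^*>1/e$, and let $\Pr(X_2=1)=1-\eta$. Then $I_1\ge(1-\eta)C_1$ and $\liminf_{\eta\to0}I_2/\eta\ge s^*eC_2>C_2$. A small $\eta$ proves the lemma.
\end{proof}

\begin{Theo}\label{thm:binary}
Consider a MAC-FB or a single-output TWC with binary inputs and any finite output alphabet. Exactly one of the following holds:
\begin{enumerate}
\item $\NF=\CL=\C=\CS$.
\item $\NF\ne\CS$, the channel is split, and $\CL=\C\subsetneq\CS$.
\item $\NF\ne\CS$, the channel is not split, and $\CL\subsetneq\C\subsetneq\CS$.
\end{enumerate}
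Moreover, if $R\in\C$ and $\mu\cdot R=\CS(\mu)$ for some $\mu_1,\mu_2>0$, then $R\in\NF$. The only possible exception is the MAC-FB with $\mu_1=\mu_2$ and $R$ on the total cooperation line $R_1+R_2=\max I_0$.
\end{Theo}
\begin{proof}
If $C_1=0$ or $C_2=0$, all the regions equal $\TD$. So assume $C_1,C_2>0$.

\emph{The cut-set bound.} We first prove the last statement. Assume $\mu_1\ge\mu_2$. We may assume $R_1,R_2>0$, since otherwise $R\in\TD$. Take $p$ from Lemma \ref{lem:genie} and $T$ from (\ref{tu}). Lemma \ref{lem:tight} and (\ref{leak}) give $I(T;Y|X_2)=0$. Since $H(X_2|T)\ge R_2>0$, there is a $t$ under which both values of $X_2$ are possible. With $q=p_1^t$, we get
\begin{align}
\sum_{x_1}p(x_1|x_2)W_{x_1x_2}=\sum_{x_1}q(x_1)W_{x_1x_2},\qquad x_2=0,1.
\end{align}
Call $x_2$ \emph{blocking} if $W_{0x_2}=W_{1x_2}$. For each $x_2$, either $x_2$ is blocking or $p(\cdot|x_2)=q$. Replacing $p$ by the product of $q$ and the law of $X_2$ therefore changes neither $I_1$ nor $I_0$. For the MAC-FB, the corner point $(I_1,I_0-I_1)$ of this product distribution lies in $\NF$ and dominates $R$.

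For the TWC, $R=(I_1(p),I_2(p))$. If no value of $x_2$ is blocking, then $p$ is a product and we are done. The same holds with the users interchanged. In the remaining case we may label the inputs so that $W_{00}=W_{10}=W_{01}$. Since $R_1>0$, the value $x_2=1$ is not blocking and $q=p(\cdot|X_2=1)$ has full support. Hence $p(0,0)\ge P(t)p^t(0,0)>0$. Deleting the mass at $(0,0)$ and renormalizing multiplies both $I_1$ and $I_2$ by $1/(1-p(0,0))$. This contradicts the optimality of $p$.

The last statement is proved. Applying it to all $\mu$ with $\mu_1\ne\mu_2$, and using continuity in $\mu$, we find that $\C=\CS$ implies $\NF=\CS$.

\emph{The Cover-Leung region.} In view of Lemma \ref{lem:split}, it remains to show that if the channel is not split and $\C=\CL$, then $\CL=\CS$.

Suppose first that $\CL\ne\TD$. Whenever $\CL(\mu)>\TD(\mu)$, an optimal law has an active $t$. For binary inputs this $p^t$ has full support, so Lemma \ref{lem:nec} gives $\CL(\mu)=\CS(\mu)$.

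Write $\mu=(\lambda,1-\lambda)$, and define $\lambda_0$ by $\lambda_0C_1=(1-\lambda_0)C_2$. On $[\lambda_0,1]$, the function $\CL(\mu)-\lambda C_1$ is convex and nonnegative. It is positive at $\lambda_0$ and zero at $1$. Thus it is positive on some interval $[\lambda_0,\lambda_1)$ and zero on $[\lambda_1,1]$. By continuity, $\CS(\mu)=\CL(\mu)$ on $[\lambda_0,\lambda_1]$. In particular $\CS(\mu)=\lambda C_1$ at $\lambda_1$. The same equality holds at $1$, and by convexity it holds between them. The interval $[0,\lambda_0]$ is symmetric. Hence $\CL=\CS$.

Suppose next that $\CL=\TD$. By Lemma \ref{lem:td}, this cannot happen for the TWC. For the MAC-FB, label the inputs as in the proof of that lemma. Let $p^1$ attain $C_1$ with $X_2=1$, and let $p^2$ attain $C_2$ with $X_1=1$. Denote their output distributions by $Q^1,Q^2$, and let $p^3$ be the distribution of Lemma \ref{lem:td}. Give $T=1,2,3$ the probabilities $\frac{1-\eta}2,\frac{1-\eta}2,\eta$. For $\eta>0$, the triple (\ref{cl}) satisfies
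\begin{align}
a_1/C_1+a_2/C_2>1.\label{beat}
\end{align}
If $Q^1\ne Q^2$, then $a_0>a_1+a_2$ at $\eta=0$, and hence for small $\eta$. Then $(a_1,a_2)\in\CL\setminus\TD$, a contradiction.

So $Q^1=Q^2=Q$. Both $p^1$ and $p^2$ use the input $(1,1)$. The optimality conditions for single-user capacity then give $D(W_x\|Q)=C_1=C_2$ for all $x\ne(0,0)$. If $D(W_{00}\|Q)>C_1$, then $a_0$ has a positive, possibly infinite, derivative at $\eta=0$. With (\ref{beat}), this gives a sum rate above $C_1$ in $\CL$, again a contradiction. Hence $D(W_x\|Q)\le C_1$ for all $x$. Therefore $\max I_0\le C_1$ and $\CS=\TD=\CL$.
\end{proof}

Theorem \ref{thm:binary} also decides when feedback enlarges the capacity region of a binary-input MAC. For a split channel this happens if and only if $\CL\ne\NF$. For any other channel it happens if and only if $\CS\ne\NF$.

\section{Larger Input Alphabets}
For larger alphabets, tightness of either bound leads to more equations than unknowns. We show that such systems have no solution for almost every channel, with respect to Lebesgue measure on the transition matrices. The dimension count is similar to that of Sontag \cite{So}. Put $m=|\mathcal X_1||\mathcal X_2|$, and regard $\bW_y$ as a point of $(0,\infty)^m$.

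\begin{Lem}\label{lem:generic}
Let $\Omega\subseteq\mathbb R^k$ be open, and let $f_0,\ldots,f_k$ be real analytic on $\Omega\times(0,\infty)^m$. Suppose that, for every $z\in\Omega$, no nontrivial linear combination of the functions $f_j(z,\cdot)$ is affine. If $|\mathcal Y|\ge2k+m+2$, then for almost every channel there is no $z$ with $\sum_yf_j(z,\bW_y)=0$ for all $j$.
\end{Lem}
\begin{proof}
Fix $y_0$, and use $\bW_y$, $y\ne y_0$, as coordinates for the channels with positive entries. Consider the solutions $(z,W)$ at which the $k+1$ equations have independent gradients in $W$. They form a manifold whose dimension is one less than that of the space of channels. Its projection to that space is null.

At any other solution there are a unit vector $\lambda\in\mathbb R^{k+1}$ and a vector $\xi\in\mathbb R^m$ such that $\nabla_\omega(\lambda\cdot f)(z,\bW_y)=\xi$ for all $y$. The parameter $\tau=(z,\lambda,\xi)$ ranges over a manifold of dimension $2k+m$. For each $\tau$, the analytic function
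\begin{align}
\psi_\tau(\omega)=\|\nabla_\omega(\lambda\cdot f)(z,\omega)-\xi\|^2
\end{align}
is not identically zero. So at each of its zeros some derivative $\partial_\omega^\alpha\psi_\tau$ vanishes and has a nonzero gradient in $\omega$. Choosing such an $\alpha$ for each $y\ne y_0$, we see that $(\tau,W)$ lies in one of countably many manifolds of codimension $|\mathcal Y|-1>2k+m$. Their projections are also null.
\end{proof}

\begin{Theo}\label{thm:generic}
For any input alphabets there is an $N_0$ such that the following holds in both models whenever $|\mathcal Y|\ge N_0$. For each $\mu$ with $\mu_1\ne\mu_2$, almost every channel satisfies
\begin{align}
\CL(\mu)>\TD(\mu)&\ \Longrightarrow\ \CL(\mu)<\C(\mu),\label{gen1}\\
\CS(\mu)>\TD(\mu)&\ \Longrightarrow\ \C(\mu)<\CS(\mu).\label{gen2}
\end{align}
Consequently, for almost every channel, $\CL=\C$ only if $\CL=\TD$, and $\CS=\C$ only if $\CS=\TD$.
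\end{Theo}
\begin{proof}
The last sentence follows by using a countable dense set of $\mu$. Assume $\mu_1>\mu_2$, so that $c_1>0$ on $\Lambda(\mu)$. Discarding a null set, assume that all entries and all $2\times2$ minors of every $\bW_y$ are nonzero. Assume also that for each $x_2$ the distributions $W_{x_1x_2}$, $x_1\in\mathcal X_1$, are linearly independent.

For any law $P(t,x)$ with input marginal $p$, the triple (\ref{cl}) satisfies $c\cdot a=\sum_y\ell(\bW_y)$, where
\begin{align}
\ell(\omega)={}&(c_0+c_1+c_2)\sum_xp(x)\omega_x\log\omega_x-c_0b\log b\nonumber\\
&-c_1\sum_{t,x_2}b_{t,x_2}\log\frac{b_{t,x_2}}{P(t,x_2)}-c_2\sum_{t,x_1}b'_{t,x_1}\log\frac{b'_{t,x_1}}{P(t,x_1)}.
\end{align}
Here $b=\sum_xp(x)\omega_x$ is the total form, $b_{t,x_2}=\sum_{x_1}P(t,x)\omega_x$ is a column form, and $b'_{t,x_1}=\sum_{x_2}P(t,x)\omega_x$ is a row form.

Let a dot denote a directional derivative in $(P,c)$ that preserves the support of $P$. Then $\dot\ell$ is a linear function of $\omega$ plus a sum of linear forms times logarithms of linear forms. If such an expression is affine, then, after proportional forms are grouped, the coefficient of each logarithm is zero. This follows by analytic continuation around the complex hyperplane on which that form vanishes. We use two consequences of $\dot\ell$ being affine.
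\begin{enumerate}
\item[(a)] If $c_0>0$ and the support of $p$ contains a $2\times2$ block, then $b$ is proportional to no other form. Hence $\dot c_0p+c_0\dot p=0$. Summing the entries gives $\dot c=0$, and then $\dot p=0$.
\item[(b)] Suppose $\dot c=0$. If a row or column form has a positive weight $c_k$ and is proportional to no other form or coordinate, then its derivative is zero.
\end{enumerate}
Below, $c$ is treated as a constant when it is an endpoint of $\Lambda(\mu)$, and as one more unknown otherwise. In the second case $c$ will minimize $c\cdot a$ over $\Lambda(\mu)$, so the derivative of $c\cdot a$ in $c$ vanishes.

\emph{Proof of (\ref{gen1}).} Suppose $\C(\mu)=\CL(\mu)>\TD(\mu)$. Take an optimal $P$ with at most $m+2$ values of $T$. Merging values with the same $p_1^t$ preserves $a_0$ and $a_1$ and does not decrease $a_2$. So we may take the $p_1^t$ to be distinct. Some value $t_0$ is active, and the channel restricted to the support of $p^{t_0}$ is not split. Take $c$ from Lemma \ref{lem:nec}.

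Let $z$ consist of the free parameters of $P(t)$, $p_1^t$, $p_2^t$ and $c$, with all supports fixed, and let $k$ be their number. By (\ref{const}), the $k$ partial derivatives of $c\cdot a$ vanish. So does the derivative in one further direction, which adds a multiple of
$\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$
to a fixed $2\times2$ block in the support of $p^{t_0}$. These $k+1$ directions are independent as variations of $(P,c)$. We check that the corresponding derivatives of $\ell$ satisfy the hypothesis of Lemma \ref{lem:generic}.

Let $c_0>0$, and suppose $\dot\ell$ is affine. By (a), $\dot c=0$ and $\dot p=0$. Since the $p_1^t$ are distinct, (b) gives $\dot P(t,\cdot)=0$ whenever $p_1^t$ is not a point mass. The remaining values of $t$ occupy distinct rows, so $\dot p=0$ gives $\dot P=0$.

If $c_0=0$, then $\imath_{t_0}$ depends only on $p^{t_0}$. We then use the system for $T=t_0$ alone, and (b) applied to its columns gives $\dot P=0$.

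There are finitely many choices of supports, and $k$ is bounded in terms of the input alphabets. Lemma \ref{lem:generic} therefore proves (\ref{gen1}).

\emph{Proof of (\ref{gen2}).} Suppose $R\in\C$ and $\mu\cdot R=\CS(\mu)>\TD(\mu)$. Take $p$ from Lemma \ref{lem:genie}. Call a column of $p$ \emph{wide} if it has at least two positive entries. We claim that two wide columns are proportional.

For $\theta>0$, every $p^t$ with $t\in\mathcal S_2$ and $P(t)>0$ uses only wide columns. Let $\theta\to0$ along a subsequence on which the decompositions converge. This property persists, and the first sum in (\ref{g1}) becomes zero. Since $R_1=I_1(p)$ by Lemma \ref{lem:tight}, (\ref{leak}) gives $I(T;Y|X_2)=0$. By linear independence, $p(\cdot|x_2)=p_1^t$ whenever $P(t,x_2)>0$.

If no two wide columns were proportional, $p_2^t$ would be a point mass for each $t\in\mathcal S_2$ of positive probability. Then (\ref{g1}) and (\ref{g2}) would give $R_1\le P(\mathcal S_2)C_1$ and $R_2\le P(\mathcal S_1)C_2$. This would put $R$ in $\TD$, so the claim holds.

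By the minimax theorem there is a $c$ such that $(p,c)$ is a saddle point of $c\cdot I(p)$. All derivatives in the free parameters of $(p,c)$, with the support fixed, then vanish. By the claim, $(p,c)$ lies in one of finitely many analytically parametrized sets of smaller dimension. So we again have more equations than unknowns.

To check independence, take $T$ constant and suppose $\dot\ell$ is affine. If $c_0>0$, then (a) gives $(\dot p,\dot c)=0$. If $c_0=0$, then $c_1,c_2>0$, and (b) shows that $\dot p$ vanishes on every row and column with at least two positive entries. A positive entry alone in its row and column would have $\imath(x)=0$, whereas optimality gives $\imath(x)=\CS(\mu)>0$ on the support. Hence $\dot p=0$, and Lemma \ref{lem:generic} completes the proof.
\end{proof}

\section{Achieving the Dependence Balance Bound with Weakly Dependent Inputs}\label{sec:weak}
From now on we consider the MAC-FB. Apart from the cut-set constraint on $R_2$, the bound (\ref{tu}) is the capacity region when user 1 observes the past inputs of user 2 without error \cite{WvdM}. We show that the noisy information in the feedback is enough when the required dependence is weak. User 1 does not decode $T$. It uses an unbiased estimate of the desired input distribution $p_1^T$.

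\begin{Theo}\label{thm:weak}
Suppose that the nonzero columns of each $\bW_y$ are linearly independent. Fix a distribution $p_1$ of full support and a finite law $P(t)p_2^t(x_2)$. Suppose that
\begin{align}
I(X_2;Y)<H(X_2|T)\label{slack}
\end{align}
when $X_1\sim p_1$ is independent of $(T,X_2)$. Then, whenever all the $p_1^t$ are sufficiently close to $p_1$, the pair
\begin{align}
R_1=I(X_1;Y|X_2,T),\qquad R_2=I(X_1,X_2;Y)-R_1,\label{pair}
\end{align}
evaluated under $P(t)p_1^t(x_1)p_2^t(x_2)$, belongs to $\C$.
\end{Theo}
\begin{proof}
Write $p_1^t=p_1+e_t$. We construct a strategy of length $n$, where $n$ will be chosen independently of $e=(e_t)$.

\emph{User 2.} Let $V$ consist of independent variables $V_i(w)\sim P(t)$, one for each $i\le n$ and $w\in\mathcal X_2^{i-1}$. At time $i$, user 2 sets $T_i=V_i(X_2^{i-1})$ and draws $X_{2i}$ from $p_2^{T_i}$.

\emph{User 1.} We define its kernels $g_i$ recursively. Fix $v$ and $y^{i-1}$. For $\xi\in\mathcal X_1^{i-1}$ and $w\in\mathcal X_2^{i-1}$, let
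\begin{align}
A(\xi)=\prod_{j<i}g_j(\xi_j|v,\xi^{j-1},y^{j-1}),\qquad K(\xi,w)=\prod_{j<i}W(y_j|\xi_j,w_j).
\end{align}
The law of $X_1^{i-1}$ given $v$, $y^{i-1}$ and $X_2^{i-1}=w$ is $A(\xi)K(\xi,w)/B(w)$, where $B(w)=\sum_\xi A(\xi)K(\xi,w)$.

The matrix $K$ is a tensor product of the $\bW_{y_j}$, so its nonzero columns are linearly independent. Hence there is a matrix $L$, depending only on $y^{i-1}$, such that $\sum_\xi K(\xi,w)L(\xi,w')=\mathbf 1\{w=w'\}$ for all $w,w'$ indexing nonzero columns. Summing over these indices, define
\begin{align}
g_i(x_1|v,\xi,y^{i-1})=p_1(x_1)+\frac1{A(\xi)}\sum_{w'}L(\xi,w')B(w')\,e_{v_i(w')}(x_1).\label{unbiased}
\end{align}
This sums to one over $x_1$. By induction on $i$, it is continuous in $e$ near $e=0$, where it equals $p_1$. So for fixed $n$ and small $e$, all the $g_i$ are positive kernels. Averaging (\ref{unbiased}) over $\xi$ gives
\begin{align}
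\Pr(X_{1i}=x_1\mid V,X_2^{i-1},Y^{i-1})=p_1^{T_i}(x_1).\label{exact}
\end{align}

\emph{The values of $a_1$ and $a_0$.} By (\ref{exact}), the $i$th inputs have the product law $p^{T_i}$ given $(V,X_2^{i-1},Y^{i-1})$. The table $V_i$ is not used before time $i$. Hence $T_i\sim P(t)$, independently of $Y^{i-1}$. Therefore, exactly,
\begin{align}
a_1=I(X_1;Y|X_2,T),\qquad a_0=I(X_1,X_2;Y).
\end{align}
By Lemma \ref{lem:trees}, it remains to show that $a_2\ge a_0-a_1$. For fixed $n$, both sides are continuous in $e$. So it suffices to find an $n$ with $a_2>I(X_2;Y)$ at $e=0$.

\emph{The value of $a_2$ at $e=0$.} Now $O_i=(X_{1i},Y_i)$ is the output of a memoryless channel with input $X_{2i}$, and $na_2=H(O^n|V)-nH(O|X_2)$. We have
\begin{align}
P(O^n|V)=\sum_{w\in\mathcal X_2^n}\prod_{i=1}^np_2^{V_i(w^{i-1})}(w_i)\,P(O_i|w_i).
\end{align}
Condition on $(T^n,X_2^n,O^n)$. The entries of $V$ off the transmitted path remain independent, with law $P(t)$. Group the words $w$ by the first position $j$ at which they differ from $X_2^n$, taking $j=n+1$ for $X_2^n$ itself. Bound the sum over $w_j$ by one. This gives
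\begin{align}
\E\big[P(O^n|V)\mid T^n,X_2^n,O^n\big]\le\sum_{j=1}^{n+1}2^{-\sum_{i<j}\alpha_i-\sum_{i>j}\beta_i},
\end{align}
where $\alpha_i=-\log\big(p_2^{T_i}(X_{2i})P(O_i|X_{2i})\big)$ and $\beta_i=-\log P(O_i)$. By Jensen's inequality,
\begin{align}
H(O^n|V)\ge\E\min_j\Big(\sum_{i<j}\alpha_i+\sum_{i>j}\beta_i\Big)-\log(n+1).
\end{align}
The pairs $(\alpha_i,\beta_i)$ are bounded and i.i.d., with means $H(X_2|T)+H(O|X_2)$ and $H(O)$. By Doob's inequality, the expected largest deviation of their partial sums from the mean is $O(\sqrt n)$. Thus
\begin{align}
a_2\ge\min\{H(X_2|T),\,I(X_2;Y|X_1)\}-O(n^{-1/2}).
\end{align}
The first term in the minimum exceeds $I(X_2;Y)$ by (\ref{slack}). That inequality also gives $H(X_2|Y)>0$, so some output $y$ is compatible with two values of $X_2$. Their columns in $\bW_y$ are independent, and $p_1$ has full support. Hence
\begin{align}
I(X_2;Y|X_1)-I(X_2;Y)=I(X_1;X_2|Y)>0.
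\end{align}
A large $n$ completes the proof.
\end{proof}

\section{Explicit Characterization of the Capacity Boundary near a Corner}
In this section we assume the column condition of Theorem \ref{thm:weak}, together with the following.
\begin{enumerate}
\item For each $x_2$, the distributions $W_{x_1x_2}$, $x_1\in\mathcal X_1$, are linearly independent.
\item The channels $W(\cdot|\cdot,x_2)$ all have the same capacity $C_1>0$, attained by a common distribution $p_1$ of full support.
\end{enumerate}
The second assumption is natural for additive channels, where changing $x_2$ only shifts the output.

Let $Q_{x_2}=\sum_{x_1}p_1(x_1)W_{x_1x_2}$. Let $r$ be the capacity of the channel $x_2\mapsto Q_{x_2}$, and let $Q$ be its optimal output distribution. The corner point $(C_1,r)$ is achievable without feedback. For a zero-sum vector $d$ on $\mathcal X_1$, define
\begin{align}
G(d,x_2)&=\sum_{x_1}d(x_1)D(W_{x_1x_2}\|Q),\\
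J(d,x_2)&=\frac{\log e}2\sum_{y:\,Q_{x_2}(y)>0}\frac{\big(\sum_{x_1}d(x_1)W(y|x_1,x_2)\big)^2}{Q_{x_2}(y)}.
\end{align}
Let $\kappa$ be the supremum of $\E\,G(d_T,X_2)$ over all finite pairs $(T,X_2)$ and zero-sum vectors $d_t$ such that the law of $X_2$ attains $r$ and
\begin{align}
H(X_2|T)\ge r,\qquad\E\,J(d_T,X_2)\le1.\label{kappa}
\end{align}

\begin{Theo}\label{thm:corner}
Let $R_2(\epsilon)$ be the largest $R_2$ with $(C_1-\epsilon,R_2)\in\C$. As $\epsilon\to0$,
\begin{align}
R_2(\epsilon)=r+\kappa\sqrt\epsilon+o(\sqrt\epsilon).
\end{align}
The boundary of the dependence balance bound (\ref{tu}) has the same expansion.
\end{Theo}
\begin{proof}
Write $p_1^t=p_1+e_t$. Since $D(W_x\|Q_{x_2})=C_1$ for all $x$,
\begin{align}
I(X_1;Y|X_2,T)&=C_1-\E\,D(P_{Y|X_2,T}\|Q_{X_2}),\label{e1}\\
I(X_1,X_2;Y)&=C_1+\E\,D(Q_{X_2}\|Q)+\E\,G(e_T,X_2)-D(P_Y\|Q).\label{e2}
\end{align}
Moreover $D(Q_{x_2}\|Q)\le r$, with equality on the support of any law that attains $r$.

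\emph{Converse.} Consider pairs $(C_1-\epsilon,R_2)$ with $R_2\ge r$ that satisfy (\ref{tu}). By (\ref{e1}), Pinsker's inequality and linear independence, $\E\|e_T\|^2=O(\epsilon)$. By (\ref{e2}),
\begin{align}
R_2\le r+\epsilon+\E\,G(e_T,X_2).\label{e3}
\end{align}
The number of values of $T$ is bounded. So along a subsequence of any sequence $\epsilon\to0$, the law of $(T,X_2)$ converges, and $e_t/\sqrt\epsilon\to d_t$ for every $t$ of positive limiting probability. By the Cauchy-Schwarz inequality, the other values of $t$ contribute $o(\sqrt\epsilon)$ to (\ref{e3}).

Expanding the divergence in (\ref{e1}) gives $\E\,J(d_T,X_2)\le1$ in the limit. The constraint $R_2\le H(X_2|T)$ gives $H(X_2|T)\ge r$. The sum constraint shows that the limiting law of $X_2$ attains $r$. Hence (\ref{e3}) gives $R_2\le r+\kappa\sqrt\epsilon+o(\sqrt\epsilon)$.

\emph{Achievability.} Take any $(T,X_2,d)$ allowed in the definition of $\kappa$, and set $e_t=\sqrt\epsilon\,d_t$. Suppose first that $H(X_2)>r$. Add a new value of $T$ of probability $\eta$, under which $X_2$ has its marginal law and $d=0$. This multiplies $\E\,G$ by $1-\eta$ and makes both inequalities in (\ref{kappa}) strict.

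By Theorem \ref{thm:weak}, the pair (\ref{pair}) is achievable for small $\epsilon$. By (\ref{e1}) and (\ref{e2}), it satisfies
\begin{align}
R_1\ge C_1-\epsilon,\qquad R_2\ge r+\sqrt\epsilon\,\E\,G(d_T,X_2)-O(\epsilon).
\end{align}
Let $\epsilon\to0$ and then $\eta\to0$.

If $H(X_2)=r$, then (\ref{kappa}) makes $T$ independent of $X_2$. Replace $d_T$ by $(1-\eta)\E\,d_T$. Since $J$ is a convex quadratic form, the same estimates hold. The inputs are now independent, so the pair (\ref{pair}) is achievable without feedback.
\end{proof}

\subsection{Binary Additive Noisy MAC-FB}
Let $Y=X_1+X_2+N$, with binary inputs and $N$ uniform on $\{0,1\}$. The matrices $\bW_1$ and $\bW_2$ are invertible, and $\bW_0$ and $\bW_3$ each have one nonzero entry. The assumptions of Theorem \ref{thm:corner} hold with $p_1$ uniform and $C_1=\frac12$. The optimal $X_2$ is uniform, $Q=(\frac18,\frac38,\frac38,\frac18)$, and $r=h(\frac14)-\frac12\approx0.311$.

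Write $d_t=\frac{\alpha_t}2(1,-1)$ and $\Pr(X_2=0|T=t)=\frac{1+\beta_t}2$. Then
\begin{align}
\E\,G=\frac{\log3}4\,\E[\alpha_T\beta_T],\qquad\E\,J=\frac{\E\alpha_T^2}{4\ln2},\qquad H(X_2|T)=\E\,h\Big(\frac{1-\beta_T}2\Big).
\end{align}
The function $s\mapsto h(\frac{1-\sqrt s}2)$ is decreasing and concave \cite{W84}. Thus (\ref{kappa}) forces $\E\beta_T^2\le\beta^2$, where $\beta\in(0,1)$ solves $h(\frac{1-\beta}2)=r$. The Cauchy-Schwarz inequality bounds $\E\,G$, with equality for a uniform binary $T$. We conclude that the capacity boundary satisfies
\begin{align}
R_2(\epsilon)=h\Big(\frac14\Big)-\frac12+\frac{\beta\log3}2\sqrt{\epsilon\ln2}+o(\sqrt\epsilon).\label{adder}
\end{align}

For comparison, \cite{TU} shows that $\CL$ is the union over $\alpha,\beta\in[0,1]$ of the regions $\PP(a)$ with
\begin{align}
a=\Big(h\Big(\frac{1+\alpha\beta}4\Big),\ \frac12h\Big(\frac{1-\alpha}2\Big),\ \frac12h\Big(\frac{1-\beta}2\Big)\Big).
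\end{align}
Its boundary therefore has the form (\ref{adder}) with $h(\frac{1-\beta}2)=2r$. By symmetry and concavity, $\CS$ is given by $a_0=h(\frac{1+\alpha}4)$ and $a_1=a_2=\frac12h(\frac{1-\alpha}2)$. Its boundary has the form (\ref{adder}) with $\beta=1$. The values are as follows.
\begin{center}
\begin{tabular}{lcc}
Region & $\beta$ & Coefficient of $\sqrt\epsilon$\\\hline
Cover-Leung region & $0.690$ & $0.455$\\
Capacity region, and the bound of \cite{TU} & $0.888$ & $0.586$\\
Cut-set bound & $1$ & $0.660$
\end{tabular}
\end{center}

\section{The Capacity Region of a Quaternary-Input MAC-FB}
The classification in Theorem \ref{thm:binary} does not extend to every channel with larger inputs. The following example is in the spirit of \cite{Du}. Let $X_k=(A_k,B_k)\in\{0,1\}^2$ and
\begin{align}
Y=(Y',Y'')=(A_1+A_2,\ B_1\oplus B_2\oplus N),\label{example}
\end{align}
where $N$ is Bernoulli$(\frac13)$. This is the binary erasure MAC in parallel with a noisy modulo-two channel of capacity $s=1-h(\frac13)\approx0.082$.

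\begin{Theo}\label{thm:example}
The channel (\ref{example}) satisfies $\CL\subsetneq\C=\CS$, and
\begin{align}
\C=\bigcup_{1/3\le u\le1/2}\big\{R\ge0:\ R_1,R_2\le s+h(u),\ R_1+R_2\le s+h(u)+1-u\big\}.\label{region}
\end{align}
\end{Theo}
\begin{proof}
If $\Pr(A_1\ne A_2)=u$, then $I_1,I_2\le s+h(u)$ and $I_0\le s+h(u)+1-u$. The function $h(u)+1-u$ increases up to $u=\frac13$ and decreases afterwards. Hence $\CS$ is contained in the right side of (\ref{region}).

Fix $u\in[\frac13,\frac12]$. Let all the $B_{ki}$ be independent and uniform. For $i\ge2$, let
\begin{align}
A_{2i}=B_{2,i-1},\qquad A_{1i}=B_{1,i-1}\oplus Y''_{i-1}\oplus E_i,
\end{align}
where $E_i$ is a private Bernoulli$(3u-1)$ bit of user 1. Then $A_{1i}\oplus A_{2i}=N_{i-1}\oplus E_i$ is Bernoulli$(u)$.

The noise $N_{i-1}$ is independent of $(X_2^i,Y^{i-1})$, because it is masked by $B_{1,i-1}$. Likewise it is independent of $(X_1^i,Y^{i-1})$. The pair $(B_{2,i-1},N_{i-1})$ is independent of $Y^{i-1}$. So, as $n\to\infty$, the triple (\ref{triple}) tends to
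\begin{align}
a_0=s+h(u)+1-u,\qquad a_1=s+h(u),\qquad a_2=s+h(\tfrac13)=1.
\end{align}
By Lemma \ref{lem:trees}, the corner point $(s+h(u),1-u)$ lies in $\C$. Symmetry and time sharing give (\ref{region}).

Suppose that this corner point lies in $\CL$ for some $u\in[\frac13,\frac12)$. The constraints on $R_1$ and $R_1+R_2$ force $\Pr(A_1\ne A_2)=u$ and $H(A_1\oplus A_2|A_2,T)=h(u)$. Thus $A_1\oplus A_2$ is independent of $(A_2,T)$. Since $A_1$ and $A_2$ are independent given $T$ and $u\ne\frac12$, the bit $A_2$ must be a function of $T$. Then $R_2\le I(X_2;Y|X_1,T)\le s<1-u$, a contradiction.
\end{proof}

\section{Conclusions}
We determined when the two classical bounds are tight for all binary-input MACs with feedback and all binary-input single-output two-way channels. The cut-set region is achievable only when feedback is not needed for it. Apart from that case, the Cover-Leung region is optimal only for split channels. For larger inputs and sufficiently many outputs, both bounds fail for almost every channel whose Cover-Leung region exceeds time division.

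We also showed that weak dependence can be synthesized exactly from feedback. For a class of channels that includes the binary additive noisy MAC-FB, the dependence balance bound therefore gives the true square-root term of the capacity boundary near the corner point.

We have not determined the whole capacity region in the third case of Theorem \ref{thm:binary}, and we do not know whether Theorem \ref{thm:generic} holds for all output alphabets. Our achievability arguments use the fact that both users see the same output. They do not cover noisy feedback or two-way channels with separate outputs.

\begin{thebibliography}{99}
\bibitem{GW} N.~Gaarder and J.~Wolf. The capacity region of a multiple-access discrete memoryless channel can increase with feedback. {\em IEEE Trans. on Information Theory}, 21(1):100--102, 1975.

\bibitem{CL} T.~M. Cover and C.~S.~K. Leung. An achievable rate region for the multiple-access channel with feedback. {\em IEEE Trans. on Information Theory}, 27(3):292--298, 1981.

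\bibitem{W82} F.~M.~J. Willems. The feedback capacity region of a class of discrete memoryless multiple access channels. {\em IEEE Trans. on Information Theory}, 28(1):93--95, 1982.

\bibitem{HW} A.~P. Hekstra and F.~M.~J. Willems. Dependence balance bounds for single-output two-way channels. {\em IEEE Trans. on Information Theory}, 35(1):44--53, 1989.

\bibitem{KEL} O.~Kosut, M.~Effros, and M.~Langberg. Perfect vs.\ independent feedback in the multiple-access channel. arXiv:2305.06340, 2023.

\bibitem{Oz} L.~Ozarow. The capacity of the white Gaussian multiple access channel with feedback. {\em IEEE Trans. on Information Theory}, 30(4):623--629, 1984.

\bibitem{Kr} G.~Kramer. Capacity results for the discrete memoryless network. {\em IEEE Trans. on Information Theory}, 49(1):4--21, 2003.

\bibitem{BL} S.~I. Bross and A.~Lapidoth. An improved achievable region for the discrete memoryless two-user multiple-access channel with noiseless feedback. {\em IEEE Trans. on Information Theory}, 51(3):811--833, 2005.

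\bibitem{VP} R.~Venkataramanan and S.~S. Pradhan. A new achievable rate region for the multiple-access channel with noiseless feedback. {\em IEEE Trans. on Information Theory}, 57(12), 2011. arXiv:0901.1892.

\bibitem{TU} R.~Tandon and S.~Ulukus. Outer bounds for multiple-access channels with feedback using dependence balance. {\em IEEE Trans. on Information Theory}, 55(10), 2009. arXiv:0806.0080.

\bibitem{Sh} C.~E. Shannon. Two-way communication channels. In {\em Proc. 4th Berkeley Symp. on Mathematical Statistics and Probability}, volume~1, pages 611--644, 1961.

\bibitem{Du} G.~Dueck. The capacity region of the two-way channel can exceed the inner bound. {\em Information and Control}, 40(3):258--266, 1979.

\bibitem{Sc} J.~P.~M. Schalkwijk. The binary multiplying channel: a coding scheme that operates beyond Shannon's inner bound region. {\em IEEE Trans. on Information Theory}, 28(1):107--110, 1982.

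\bibitem{ZBS} Z.~Zhang, T.~Berger, and J.~P.~M. Schalkwijk. New outer bounds to capacity regions of two-way channels. {\em IEEE Trans. on Information Theory}, 32(3):383--386, 1986.

\bibitem{Weng} J.-J. Weng, L.~Song, F.~Alajaji, and T.~Linder. Capacity of two-way channels with symmetry properties. {\em IEEE Trans. on Information Theory}, 65(10), 2019. arXiv:1807.03422.

\bibitem{NEL} P.~Noorzad, M.~Effros, and M.~Langberg. The unbounded benefit of encoder cooperation for the $k$-user MAC. {\em IEEE Trans. on Information Theory}, 64(5), 2018.

\bibitem{Ki} J.~Kilian. More general completeness theorems for secure two-party computation. In {\em Proc. 32nd ACM Symp. on Theory of Computing}, 2000.

\bibitem{Wi} H.~S. Witsenhausen. On sequences of pairs of dependent random variables. {\em SIAM J. Applied Mathematics}, 28(1):100--113, 1975.

\bibitem{MR} E.~E. Majani and H.~Rumsey. Two results on binary-input discrete memoryless channels. In {\em Proc. IEEE Int. Symp. on Information Theory}, 1991.

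\bibitem{So} E.~D. Sontag. For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. {\em J. Nonlinear Science}, 12:553--583, 2002.

\bibitem{WvdM} F.~M.~J. Willems and E.~C. van~der Meulen. The discrete memoryless multiple-access channel with cribbing encoders. {\em IEEE Trans. on Information Theory}, 31(3):313--327, 1985.

\bibitem{W84} F.~M.~J. Willems. On multiple access channels with feedback. {\em IEEE Trans. on Information Theory}, 30(6):842--845, 1984.
\end{thebibliography}
\end{document}
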